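\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bM}{\mathbf M}
\newcommand{\cR}{\mathcal R}
\newcommand{\dt}{\partial_t}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Nonexistence for active scalar equations]{Nonexistence above the critical Gevrey index for non-diffusive active scalar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

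\begin{abstract}
We study non-diffusive active scalar equations whose velocity is given by a singular Fourier multiplier. For a smooth symbol with even part of exact order $\rho>0$ and odd part of order at most one, we show that the periodic Cauchy problem is locally solvable in the Gevrey class $G^s$, $s\ge1$, if and only if $s\rho\le1$. When $s\rho>1$, a generic datum has no solution in $G^s$. For irregular symbols of any positive order, under three of the six conditions of Friedlander, Suen and Wang, we strengthen their Lipschitz ill-posedness to norm inflation from $G^s$ to Sobolev spaces. For the magnetogeostrophic equation in an infinite layer and the singular incompressible porous media equation in a periodic channel, a generic datum above the critical index has no solution even in $H^q$, for $q$ large.
\end{abstract}

\maketitle

\section{Introduction}

An active scalar is carried by an incompressible flow that it generates through a constitutive law. Several such laws from geophysics lose derivatives. In the absence of diffusion, one must then ask how smooth a datum has to be for a solution to exist at all. In this paper we find the critical Gevrey index for large classes of laws, and we show that what fails above it is existence, or boundedness of the solution map. The general results are Theorems~\ref{well}, \ref{inflation} and~\ref{generic}. The strongest conclusions for the physical models are Theorems~\ref{MGlayer} and~\ref{SIPM}(iii).

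We consider, in dimension $d\ge2$,
\begin{equation}\label{eq}
\dt\theta+u\cdot\nabla\theta=0,\qquad u=\bT\theta,\qquad \theta(\cdot,0)=\theta_0 .
\end{equation}
The domain is $\T^d$ unless stated otherwise. The symbol $m$ of the multiplier $\bT$ takes values in $\mathbb C^d$ and satisfies, for some $r_0>0$,
\begin{equation}\label{order}
m(-k)=\overline{m(k)},\qquad k\cdot m(k)=0,\qquad |m(k)|\le C\jb{k}^{r_0},
\end{equation}
where $\jb k=(1+|k|^2)^{1/2}$. Thus $\re m$ is the even part of $m$ and $i\im m$ is the odd part.

Two models guide the discussion. The first is the magnetogeostrophic (MG) equation for the Earth's core, proposed by Moffatt and Loper \cite{ML}. Here $d=3$ and $\bT=\bM$, where, for $k_3\neq0$,
\begin{equation}\label{MG}
\widehat\bM(k)=\frac{\big(\omega k_2k_3|k|^2-bk_1k_2^2k_3,\ -\omega k_1k_3|k|^2-bk_2^3k_3,\ bk_2^2(k_1^2+k_2^2)\big)}{\omega^2k_3^2|k|^2+b^2k_2^4}.
\end{equation}
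The numbers $\omega,b>0$ are physical constants, and as in \cite{FSW} we set $\widehat\bM(k_1,k_2,0)=0$. The second is the singular incompressible porous media (SIPM) equation of order $\alpha>0$, with $d=2$ and
\begin{equation}\label{IPM}
m(k)=|k|^{\alpha-2}(-k_1k_2,\ k_1^2),\qquad m(0)=0 .
\end{equation}

Friedlander and Vicol \cite{FV} proved that the MG equation is well-posed for analytic data and has no Lipschitz solution map in Sobolev spaces. Friedlander, Gancedo, Sun and Vicol \cite{FGSV} obtained the latter result for the SIPM equation and a class of even symbols. The closest work to ours is that of Friedlander, Suen and Wang \cite{FSW}. They prove local well-posedness in $G^s$ for $1\le s\le1/r_0$. For $r_0\in[1,2]$, under six conditions on $m$, they prove Lipschitz ill-posedness from Gevrey to Sobolev spaces, using continued fractions and ideas from \cite{KVW}. Two questions remain. The range $0<r_0<1$, $s>1/r_0$ is not covered. Moreover, failure of a Lipschitz estimate is compatible with every datum having a unique solution that depends on it continuously.

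In Section~\ref{sec:well} we show that an odd, Lipschitz part of the symbol does not restrict the Gevrey index. The proof combines the weighted energy method of \cite{FSW} with the cancellation for odd symbols found in \cite{CCCGW}.

Section~\ref{sec:ill} contains the general ill-posedness results. Instead of constructing eigenfunctions, we estimate the Dirichlet quotient of the difference of two solutions. This is the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. It applies to \emph{every} sufficiently regular solution, so no existence or uniqueness theory is needed. Two observations make it effective here. At suitable steady states the linearized operator is symmetric, up to a bounded term, for a weighted inner product. The nonlinearity is harmless for that inner product, however many derivatives it loses. For smooth symbols a variant works near a dense set of data, and Baire's theorem gives generic nonexistence, as in Lewy's classical argument \cite{Le}.

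In Section~\ref{sec:app} we treat the two models. The idea of using an unbounded direction to pass from norm inflation to nonexistence comes from Jeong and Oh \cite{JO} and Chae, Jeong and Oh \cite{CJO}, who study a dispersive instability in other equations. We use it in the form of a weak compactness argument. For first-order systems of differential equations, failure of H\"older continuity of the flow is proved in \cite{Me} and, in Gevrey classes, in \cite{Mo}. Remark~\ref{open} states what we leave open.

\section{Preliminaries}

Let $\D$ be a product of $d$ factors, each equal to $\T=\R/2\pi\Z$ (with normalized measure) or $\R$. Sums over frequencies are understood as integrals in the continuous variables. Data and solutions are real. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\D)$, and $D=-i\nabla$, $\Lambda=\jb D$.

\begin{defn}
Fix $r>\frac d2+2$. For $s>0$ and $\tau\ge0$ put
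\[
A_\tau(k)=\jb k^re^{\tau\jb k^{1/s}},\qquad \|f\|_{G^s_\tau}=\|A_\tau(D)f\|,\qquad G^s=\bigcup_{\tau>0}G^s_\tau .
\]
A property holds for \emph{generic} data in $G^s_\tau$ if it holds outside a meagre subset of this Hilbert space, and hence on a dense set.
\end{defn}

Note that $G^s_0=H^r$. For $s\ge1$ and mean-free periodic functions, the norm is equivalent to that of \cite{FSW}.

\begin{defn}
Let $X$ be $H^q$ with $q\ge r_0$, or a Gevrey space contained in $H^{r_0}$. A \emph{solution in $X$} on $[0,T]$ is a bounded, weakly continuous map $\theta:[0,T]\to X$ such that, for all $\varphi\in C_c^\infty(\D)$,
\begin{equation}\label{weak}
\langle\theta(t),\varphi\rangle=\langle\theta_0,\varphi\rangle+\int_0^t\langle\theta\,\bT\theta,\nabla\varphi\rangle\,dt' .
\end{equation}
A solution in $G^s$ is a solution in $G^s_\tau$ for some $\tau>0$. It is \emph{local} if $T>0$ is unspecified. We denote by $F_K(X)$ the set of data having a solution on $[0,1/K]$ with $\sup_t\|\theta(t)\|_X\le K$.
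\end{defn}

Following \cite{FV,FSW}, the problem is \emph{locally Lipschitz $(X,Y)$ well-posed} if any two data in $Y$ have unique solutions in $X$ on $[0,T]$ with $\|\theta^1(t)-\theta^2(t)\|_X\le K\|\theta^1_0-\theta^2_0\|_Y$. Here $T,K>0$ are continuous functions of the norms of the data.

\begin{lem}\label{closed}
Let $\theta^n$ be solutions on $[0,T]$, uniformly bounded in $H^{r_0}$, with $\theta^n(0)\rightharpoonup\theta_0$ in $L^2$. Along a subsequence, $\theta^n(t)\rightharpoonup\theta(t)$ for every $t$, where $\theta$ is a solution with datum $\theta_0$. In particular, $F_K(X)$ is sequentially weakly closed in $L^2$.
\end{lem}

\begin{proof}
By \eqref{weak}, the functions $\langle\theta^n(t),\varphi\rangle$ are uniformly Lipschitz. The Arzel\`a--Ascoli theorem gives a subsequence converging weakly in $H^{r_0}$ for each $t$. Then $\theta^n(t)\to\theta(t)$ in $L^2_{\rm loc}$ and $\bT\theta^n(t)\rightharpoonup\bT\theta(t)$ in $L^2$, so \eqref{weak} passes to the limit. Bounds in $X$ persist by weak lower semicontinuity.
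\end{proof}

We use the method of \cite{AN} in the following form.

\begin{lem}\label{convex}
Let $H$ be a real Hilbert space. Let $w\in C^1([0,T];H)$, $w(0)\ne0$, satisfy $\dot w=S(t)w+Q(t)w+f$, where $S$ is symmetric and $Q$ is skew-symmetric. Assume that $\langle Sw,w\rangle$ is $C^1$, with derivative $\langle\dot Sw,w\rangle+2\langle Sw,\dot w\rangle$. Let $c_1,c_2\ge0$ be such that, whenever $\|w(t)\|\ge\frac12\|w(0)\|$,
\[
\|f\|\le c_1\|w\|,\qquad \langle\dot Sw,w\rangle+2\langle Sw,Qw\rangle\ge-c_2\|w\|^2 .
\]
Put $\lambda(t)=\langle Sw,w\rangle/\|w\|^2$. If $\lambda(0)\ge2c_1+2(c_1^2+c_2)T$, then
\[
\|w(t)\|\ge e^{\lambda(0)t/2}\|w(0)\|\qquad\text{for }0\le t\le T.
\]
\end{lem}

\begin{proof}
Work on the maximal initial interval on which $\|w\|>\frac12\|w(0)\|$. The vector $z=(S-\lambda)w$ is orthogonal to $w$, so
\begin{align*}
\dot\lambda\,\|w\|^2&=\langle\dot Sw,w\rangle+2\langle z,\dot w\rangle\\
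&=\langle\dot Sw,w\rangle+2\langle Sw,Qw\rangle+2\|z\|^2+2\langle z,f\rangle\ge-(c_2+\tfrac12c_1^2)\|w\|^2 .
\end{align*}
Hence $\frac{d}{dt}\log\|w\|\ge\lambda-c_1\ge\lambda(0)/2\ge0$, and the interval is all of $[0,T]$.
\end{proof}

\section{Well-posedness in Gevrey classes}\label{sec:well}

The case $m^\sharp=0$ of the following theorem corresponds to \cite[Theorem 3.1]{FSW}.

\begin{thm}\label{well}
Let $s\ge1$ and $m=m^\flat+m^\sharp$, where $|m^\flat(k)|\le C\jb k^{1/s}$ and $m^\sharp$ is purely imaginary and Lipschitz. Let $\tau_0>0$ and $\|\theta_0\|_{G^s_{\tau_0}(\D)}\le K_0$. There is $C_0$, independent of $\theta_0$ and $K_0$, such that \eqref{eq} has a solution with
\begin{equation}\label{class}
\|\theta(t)\|_{G^s_{\tau(t)}}\le K_0,\qquad \tau(t)=\tau_0-C_0K_0t,
\end{equation}
as long as $\tau(t)>0$. Solutions in $G^s$ are unique.
\end{thm}

We first prove a commutator estimate, which will be used again in Section~\ref{sec:app}.

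\begin{lem}\label{comm}
Let $|m(k)|\le C\jb k$, $s\ge1$, $0\le\tau\le\tau_0$ and $A=A_\tau(D)$. Put
\[
\cR(f,g)=A(\bT f\cdot\nabla g)-\bT f\cdot\nabla Ag-\bT Af\cdot\nabla g .
\]
For $0\le\sigma\le1/s$, uniformly in $\tau$,
\[
\|\cR(f,g)\|_{H^{-\sigma}}\le C\big(\|Af\|\,\|Ag\|_{H^{1/s-\sigma}}+\|Ag\|\,\|Af\|_{H^{1/s-\sigma}}\big).
\]
\end{lem}

\begin{proof}
Let $l=j+k$, and let $I\le J$ be the numbers $\jb j,\jb k$ in increasing order. The symbol of $\cR$ is $i\,(A(l)-A(j)-A(k))\,m(j)\cdot k$. We claim that
\begin{equation}\label{weight}
|A(l)-A(j)-A(k)|\le CI^{1-r}J^{1/s-1}A(j)A(k).
\end{equation}
By symmetry take $I=\jb j$. The term $A(j)$ is at most $J^{-r}A(j)A(k)$, which is acceptable. If $I\le J/2$, subadditivity of $y^{1/s}$ gives $|\nabla A|\le CJ^{1/s-1}I^{-r}A(j)A(k)$ on the segment from $k$ to $l$, and the mean value theorem applies. If $I>J/2$, then $A(l)+A(k)\le CI^{-r}A(j)A(k)$. This proves \eqref{weight}.

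Next, $|m(j)\cdot k|\le CIJ^{1-\sigma}\jb l^\sigma$. For $I\le J/2$ this holds because $J\le2\jb l$. For $I>J/2$ it follows from $m(j)\cdot k=m(j)\cdot l$. The symbol is therefore bounded by $C\jb l^\sigma I^{2-r}J^{1/s-\sigma}A(j)A(k)$. Since $\jb\cdot^{2-r}$ is square summable, the Young and Cauchy--Schwarz inequalities finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{well}]
The hypothesis gives $|m(k)|\le C\jb k$ and
\[
|m(k)+\overline{m(l)}|\le C\jb{k-l}\jb k^{\frac1{2s}}\jb l^{\frac1{2s}} .
\]
The symmetric part of $v\mapsto\nabla\theta\cdot\bT v$ has Fourier kernel $\frac12\widehat{\nabla\theta}(l-k)\cdot(m(k)+\overline{m(l)})$. Hence
\begin{equation}\label{sym}
|\langle\nabla\theta\cdot\bT v,v\rangle|\le C\|\theta\|_{H^r}\|v\|^2_{H^{1/2s}} .
\end{equation}

\noindent{\bf Existence.} Let $P_n$ be the projection onto $|k|\le n$. Solve the ordinary differential equation $\dt\theta=-P_n(\bT\theta\cdot\nabla\theta)$ with datum $P_n\theta_0$, and put $v=A_{\tau(t)}(D)\theta$. We have $\langle\bT\theta\cdot\nabla v,v\rangle=0$. Thus \eqref{sym} and Lemma~\ref{comm} with $\sigma=1/2s$ give
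\[
\tfrac12\tfrac d{dt}\|v\|^2\le(\dot\tau+C\|v\|)\|v\|^2_{H^{1/2s}} .
\]
With $C_0=2C$ we obtain \eqref{class} uniformly in $n$. We let $n\to\infty$ as in Lemma~\ref{closed}.

\noindent{\bf Uniqueness.} Let $\theta^1,\theta^2$ be solutions in $G^s_{2\tau_1}$. Their difference $w=\theta^2-\theta^1$ satisfies
\begin{equation}\label{diff}
\dt w+\bT\theta^2\cdot\nabla w+\nabla\theta^1\cdot\bT w=0 .
\end{equation}
Take $A=A_{\tau(t)}(D)$ with $0\le\tau(t)\le\tau_1$, and $v=Aw$. The functions $A\theta^i$ are bounded in every Sobolev space, so $\bT A\theta^2\cdot\nabla w$ and $\bT w\cdot\nabla A\theta^1$ are $O(\|v\|)$ in $L^2$. As above, $\frac12\frac d{dt}\|v\|^2\le(\dot\tau+C)\|v\|_{H^{1/2s}}^2$. If $w(0)=0$, the choice $\tau(t)=\tau_1-Ct$ shows that $w=0$ up to time $\tau_1/C$. We then iterate.
\end{proof}

\section{Ill-posedness in Gevrey classes}\label{sec:ill}

\subsection{Norm inflation for general symbols}

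We assume that there are $p\in\Z^d\setminus\{0\}$ and $\beta>0$ such that
\begin{itemize}
\item[(A1)] $m(p)=0$;
\item[(A2)] $\mu(k):=p\cdot m(k)$ is real and nonnegative for all $k\in\Z^d$;
\item[(A3)] $\limsup_{|k|\to\infty}|k|^{-2\beta}\mu(k)\mu(k+p)>0$.
\end{itemize}

\begin{thm}\label{inflation}
Let $\D=\T^d$, let $r_0>0$ be arbitrary, and assume {\rm(A1)--(A3)}. Let $s>1/\beta$ and $\tau>0$.
\begin{itemize}
\item[(i)] Let $q>1+2r_0+\frac d2$. For all $\varepsilon,T,K>0$ there is a trigonometric polynomial $\theta_0$ with $\|\theta_0\|_{G^s_\tau}<\varepsilon$ which has no solution on $[0,T]$ satisfying $\sup_t\|\theta(t)\|_{H^q}\le K$.
\item[(ii)] For every $q\ge r_0$, the problem is locally Lipschitz $(H^q,G^s_\tau)$ ill-posed.
\end{itemize}
\end{thm}

\begin{rem}
Conditions (C1), (C2) and (C6) of \cite{FSW} imply (A1)--(A3) with $p=ae_d$ and $\beta=\beta_3$. Their conditions (C3)--(C5), the rationality of the symbol and the restriction $r_0\in[1,2]$ are not needed. The range stated in \cite[Theorem 4.2]{FSW} is $s>(\beta_3-\beta_1)/(\beta_3\beta_2)$, and this number equals $1/\beta_3$ in all the applications there. When it is smaller, the argument there still needs $s>1/\beta_3$, because the eigenfunctions have frequency at least $|\mathbf b^{(j)}|$. By Theorem~\ref{well}, the threshold in (i) is optimal when $\beta=r_0\le1$.
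\end{rem}

The main step holds on any domain $\D$. For a positive even weight $h(k)$, write $\langle f,g\rangle_h=\langle h(D)f,g\rangle$.

\begin{prop}\label{key}
Let $\bar\theta\in H^\infty(\D)$ satisfy $\bT\bar\theta=0$, and put $L=-\nabla\bar\theta\cdot\bT$. Suppose that, for some $a\in[0,2r_0]$,
\[
C^{-1}\jb k^{-a}\le h(k)\le C\jb k^{2r_0-a}.
\]
Suppose that $L=S+B$, where $S$ maps $H^{\sigma+r_0}$ boundedly to $H^\sigma$ for every $\sigma$ and is symmetric for $\langle\cdot,\cdot\rangle_h$, and where $\|Bw\|_h\le C\|w\|_h$. Let $\phi_j\in H^\infty$ satisfy
\[
\lambda_j:=\frac{\langle S\phi_j,\phi_j\rangle_h}{\|\phi_j\|_h^2}\to\infty,\qquad \|\phi_j\|_h\ge e^{-o(\lambda_j)} .
\]
Then for every $q>1+2r_0+\frac d2$ and $K>0$, we have $\bar\theta+\phi_j\notin F_K(H^q)$ for all large $j$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{tame}
\|\bT w\cdot\nabla w\|_h\le C\|w\|_{H^q}\|w\|_h .
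\end{equation}
With $I\le J$ as in Lemma~\ref{comm},
\[
h(j+k)^{1/2}|m(j)\cdot k|\le CJ^{r_0-a/2}J^{r_0+1}\le CJ^{2r_0+1}I^{-a/2}.
\]
Both factors of the nonlinearity are the same function $w$. We may therefore always place the higher frequency in $\ell^1$ and the lower one in $\ell^2$. Young's inequality gives the bound $C\|\jb\cdot^{2r_0+1}\widehat w\|_{\ell^1}\|w\|_{H^{-a/2}}$, which implies \eqref{tame}.

Now let $\theta$ be a solution with datum $\bar\theta+\phi_j$, bounded by $K$ in $H^q$ on $[0,1/K]$. Then $w=\theta-\bar\theta$ satisfies
\[
\dt w=Sw+f,\qquad f=Bw-\bT w\cdot\nabla w .
\]
By \eqref{tame}, $\|f\|_h\le c_1\|w\|_h$ with $c_1$ independent of $j$. The equation and interpolation give $w\in C_tH^{2r_0}\cap C^1_tH^{r_0}$. Since $\|\cdot\|_h\le C\|\cdot\|_{H^{r_0}}$, this justifies differentiating $\langle Sw,w\rangle_h$. For large $j$, Lemma~\ref{convex} with $Q=0$ and $c_2=0$ yields
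\[
e^{\lambda_j/2K}\|\phi_j\|_h\le\|w(1/K)\|_h\le C(K+\|\bar\theta\|_{H^q}).
\]
The left side tends to infinity, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inflation}]
Let $\bar\theta=\delta\sin(p\cdot x)$, with $\delta>0$ so small that $\|\bar\theta\|_{G^s_\tau}<\varepsilon/2$. By (A1), $\bT\bar\theta=0$. We have $L=-\delta\cos(p\cdot x)\mu(D)$, and $\mu$ is even by \eqref{order} and (A2). Choose $k_j$ with $N=|k_j|\to\infty$ and $\mu(k_j)\mu(k_j+p)\ge cN^{2\beta}$.

Let $g$ be an even weight with $\mu\le g\le C\jb\cdot^{r_0}$, and set
\[
\phi_j^g=\frac{\cos(k_j\cdot x)}{\sqrt{g(k_j)}}-\frac{\cos((k_j+p)\cdot x)}{\sqrt{g(k_j+p)}} .
\]
Both values of $g$ here are at least $cN^{2\beta-r_0}$. For large $j$, direct computation gives
\begin{equation}\label{test}
\begin{gathered}
\langle g(D)\phi^g_j,\phi^g_j\rangle=1,\qquad \|\phi_j^g\|_{G^s_\tau}\le N^Ce^{\tau(N+C)^{1/s}},\\
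-\delta\int\cos(p\cdot x)\,(g(D)\phi^g_j)^2\,dx=\frac\delta2\sqrt{g(k_j)g(k_j+p)}\ge c\delta N^\beta .
\end{gathered}
\end{equation}

\noindent{\bf Proof of (i).} Take $a=r_0$ and
\begin{equation}\label{split}
h=\mu+\jb\cdot^{-r_0},\qquad S=-\delta\cos(p\cdot x)h(D),\qquad B=\delta\cos(p\cdot x)\Lambda^{-r_0}.
\end{equation}
The form $\langle Sf_1,f_2\rangle_h=-\delta\langle\cos(p\cdot x)h(D)f_1,h(D)f_2\rangle$ is symmetric. Also
\[
\|Bw\|_h\le C\|Bw\|_{H^{r_0/2}}\le C\|w\|_{H^{-r_0/2}}\le C\|w\|_h .
\]
Fix $\gamma\in(1/s,\beta)$ and put $\phi_j=e^{-N^\gamma}\phi_j^h$. By \eqref{test}, $\phi_j\to0$ in $G^s_\tau$, $\|\phi_j\|_h=e^{-N^\gamma}$ and $\lambda_j\ge c\delta N^\beta$. Proposition~\ref{key}, with $\max\{K,1/T\}$ in place of $K$, gives (i).

\noindent{\bf Proof of (ii).} Suppose that the problem is Lipschitz well-posed. We linearize as in \cite{FGSV}. Let $\phi=\phi_j^\mu$, and let $\theta^\eta$ be the solution with datum $\bar\theta+\eta\phi$. As $\eta\to0$, a subsequence of $(\theta^\eta-\bar\theta)/\eta$ converges weakly, as in Lemma~\ref{closed}. Its limit $\psi$ satisfies
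\[
\dt\psi=L\psi,\qquad\psi(0)=\phi,\qquad\sup_{[0,T]}\|\psi\|_{H^{r_0}}\le K\|\phi\|_{G^s_\tau},
\]
with $T$ and $K$ independent of $j$.

The function $E(t,t')=\langle\mu(D)\psi(t),\psi(t')\rangle$ is Lipschitz. Both of its partial derivatives equal $-\delta\langle\cos(p\cdot x)\mu(D)\psi(t),\mu(D)\psi(t')\rangle$, so $E$ depends only on $t+t'$. For $n(t)=E(t,t)$, the Cauchy--Schwarz inequality gives $n(\frac{t+t'}2)^2\le n(t)n(t')$. Thus $n$ is log-convex. By \eqref{test}, $n(0)=1$ and $n'(0)\ge c\delta N^\beta$. Therefore
\[
e^{c\delta N^\beta T}\le n(T)\le CK^2N^{2C}e^{2\tau(N+C)^{1/s}},
\]
which fails for large $j$.
\end{proof}

When the domain has an unbounded direction, norm inflation at the origin already implies generic nonexistence.

\begin{prop}\label{translate}
Suppose that $\D$ has a factor $\R$, and let $q\ge r_0$. If no $F_K(H^q)$ contains a ball of $G^s_\tau$ centered at $0$, then a generic datum in $G^s_\tau$ has no local solution in $H^q$.
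\end{prop}

\begin{proof}
By Lemma~\ref{closed}, $F_K(H^q)\cap G^s_\tau$ is closed. Suppose that it contains the ball with center $\theta_*$ and radius $\varepsilon$. It is translation invariant, so it contains $\theta_*(\cdot-y)+f$ for all $y\in\D$ and all $\|f\|_{G^s_\tau}<\varepsilon$. Let $y\to\infty$ along the factor $\R$. These data converge weakly to $f$, so $f\in F_K(H^q)$ by Lemma~\ref{closed}. This contradicts the hypothesis. The sets are therefore nowhere dense, and their union over $K\in\mathbb N$ contains every datum with a local solution.
\end{proof}

\subsection{Generic nonexistence for smooth symbols}

We return to $\T^d$. Write $f\in S^a$ if $f$ is the restriction to $\Z^d$ of a smooth function with $|\partial^\nu f(\xi)|\le C_\nu\jb\xi^{a-|\nu|}$ for all $\nu$. In place of (A1)--(A3) we now assume only that, for some $\rho>0$ and $\rho'\in\R$,
\begin{equation}\label{smooth}
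\re m\in S^\rho,\qquad\im m\in S^{\rho'},\qquad\limsup_{|k|\to\infty}|k|^{-\rho}|\re m(k)|>0 .
\end{equation}
Put $\kappa=\max\{1,\rho-1,\rho'\}$ and $\sigma=\rho+\kappa-1$.

\begin{thm}\label{generic}
Assume \eqref{smooth}. Let $\tau>0$, $0<s\le s'$ and $1+\sigma s'<2\rho s$. Then a generic datum in $G^s_\tau(\T^d)$ has no local solution in $G^{s'}$.
\end{thm}

\begin{cor}\label{iff}
Assume \eqref{smooth} with $\rho'\le1$, and let $s\ge1$. If $s\rho\le1$, every datum in $G^s$ has a unique local solution in $G^s$. If $s\rho>1$, then for each $\tau>0$ a generic datum in $G^s_\tau$ has none.
\end{cor}

The first assertion is Theorem~\ref{well} with $m^\flat=\re m$. The second is Theorem~\ref{generic} with $s'=s$, since the condition there becomes $s\min\{\rho,2\}>1$.

\begin{proof}[Proof of Theorem~\ref{generic}]
We use two standard facts about scalar pseudodifferential operators on $\T^d$ \cite[Chapter 4]{RT}. An operator of order $a$ maps $H^a$ to $L^2$, and the commutator of operators of orders $a$ and $a'$ has order $a+a'-1$. The bounds depend on finitely many symbol seminorms.

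The hypothesis gives $\sigma<2\rho$, that is, $\kappa-1<\rho$. Choose $\gamma'>\gamma>1/s$ with
\begin{equation}\label{exps}
\gamma'+\sigma\gamma s'<2\rho .
\end{equation}
Since $\sigma\ge\rho$ and $\gamma s'>1$, we have $\gamma'<\rho$. By Lemma~\ref{closed}, it suffices to show that each $F=F_K(G^{s'}_{1/K})$ has empty interior in $G^s_\tau$. Suppose that it does not.

\noindent{\bf Choice of the data.} Take $k_j$ with $N=|k_j|\to\infty$ and $N^{-\rho}\re m(k_j)\to v_0\ne0$. Pick $\theta_*$ in the interior of $F$. After adding a small multiple of some $\sin x_i$, we may assume that $v_0\cdot\nabla\theta_*\not\equiv0$. This function has mean zero, so there is a real trigonometric polynomial $\chi$ with $\int(v_0\cdot\nabla\theta_*)\chi^2<0$. Put
\[
w_0=e^{-N^\gamma}\chi(x)\cos(k_j\cdot x).
\]
As $\gamma>1/s$, we have $\theta_*+w_0\in F$ for large $j$. Let $\theta^1$ and $\theta^2$ be corresponding solutions with data $\theta_*$ and $\theta_*+w_0$. All Sobolev norms of $\theta^i$ and $\dt\theta^i$ are bounded independently of $j$.

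\noindent{\bf The equation for the difference.} Let $\bT^e$ and $\bT^o$ have symbols $\re m$ and $i\im m$. They are symmetric and skew-symmetric, respectively. With $g=\nabla\theta^1$, equation \eqref{diff} reads $\dt w=Sw+Qw$, where
\begin{align*}
S&=-\tfrac12(g\cdot\bT^e+\bT^e\cdot g)-\tfrac12(g\cdot\bT^o-\bT^o\cdot g),\\
Q&=-\bT\theta^2\cdot\nabla-\tfrac12(g\cdot\bT^e-\bT^e\cdot g)-\tfrac12(g\cdot\bT^o+\bT^o\cdot g).
\end{align*}
The operator $S$ is symmetric of order $\rho$, and $Q$ is skew-symmetric of order $\kappa$. Hence
\begin{equation}\label{bracket}
|\langle\dot Sw,w\rangle+2\langle Sw,Qw\rangle|=|\langle(\dot S+[S,Q])w,w\rangle|\le C\|w\|_{H^\sigma}\|w\| .
\end{equation}
Split $w$ at the frequency $Y=(2KN^\gamma)^{s'}$. Since $\|w\|_{G^{s'}_{1/K}}\le2K$, for large $j$ we get
\[
\|w\|_{H^\sigma}\le Y^\sigma\|w\|+2KY^\sigma e^{-2N^\gamma}.
\]
Whenever $\|w\|\ge\frac12\|w_0\|\ge ce^{-N^\gamma}$, the second term is smaller than the first. So the hypotheses of Lemma~\ref{convex} hold with $c_1=0$ and $c_2=CN^{\sigma\gamma s'}$.

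\noindent{\bf Growth.} The frequencies of $w_0$ lie within a fixed distance of $\pm k_j$. Thus $\bT^ew_0=\re m(k_j)w_0+O(N^{\rho-1}\|w_0\|)$ in $L^2$. The term involving $\bT^o$ contributes $O(N^{\kappa-1})=o(N^\rho)$ to $\lambda(0)$. By the Riemann--Lebesgue lemma,
\[
N^{-\rho}\lambda(0)\to-\frac{\int(v_0\cdot\nabla\theta_*)\chi^2}{\int\chi^2}>0 .
\]
Let $t_j=N^{\gamma'-\rho}\to0$. By \eqref{exps}, $c_2t_j=o(N^\rho)$. Lemma~\ref{convex} on $[0,t_j]$ now gives
\[
2K\ge\|w(t_j)\|\ge c\exp(cN^{\gamma'}-N^\gamma),
\]
which is impossible for large $j$.
\end{proof}

\section{Applications to physical models}\label{sec:app}

\subsection{The MG equation}

Let $\Delta(k)$ denote the denominator in \eqref{MG}. For $|k_3|\ge1$ we have
\begin{equation}\label{denom}
\Delta(k)\ge\omega^2k_3^2|k|^2,\qquad\Delta(k)\ge2\omega b|k_3||k|k_2^2 .
\end{equation}
It follows that $|\widehat\bM(k)|\le C|k|$. Theorem~\ref{well} therefore solves the MG equation for analytic data, both on $\T^3$ and on the layer $\R^2\times\T$. We begin with the family of equations considered in \cite{FSW}.

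\begin{thm}\label{MGtorus}
Let $\alpha>-1$ and $m=|k|^\alpha\widehat\bM$ on $\T^3$. For every $s>\frac1{1+\alpha}$ and $\tau>0$, the conclusions of Theorem~\ref{inflation} hold with $r_0=1+\alpha$.
\end{thm}

\begin{proof}
Conditions (A1) and (A2) hold with $p=e_3$. For $n=1,2$, the quantity $\widehat\bM_3(j^2,j,n)$ is comparable to $j^2$. Hence (A3) holds with $\beta=1+\alpha$.
\end{proof}

\begin{thm}\label{MGlayer}
Let $s>1$, $\tau>0$ and $q>\frac92$. For a generic datum in $G^s_\tau(\R^2\times\T)$, the MG equation has no local solution in $H^q$.
\end{thm}

\begin{proof}
We use a different family of steady states. Write $x'=(x_1,x_2)$. Let $\bar\theta=\bar\theta(x')\not\equiv0$ have Fourier transform in $C_c^\infty(\R^2)$ and arbitrarily small norm in $G^s_\tau$. Then $\bM\bar\theta=0$. For $k_3\ne0$ put
\[
h(k)=\frac{\omega|k_3||k|^2}{\Delta(k)},\qquad e(k)=\frac{bk_2^2k_3}{\Delta(k)}(k_1,k_2).
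\]
For $k_3=0$ put $h=1$ and $e=0$. With $\sgn0=0$, we have
\[
(\widehat\bM_1,\widehat\bM_2)=\sgn(k_3)h(k)(k_2,-k_1)-e(k).
\]
By \eqref{denom}, $e$ and $h$ are bounded, and $h\ge c\jb k^{-2}$. So $h$ is admissible in Proposition~\ref{key}, with $r_0=1$ and $a=2$. We have $L=S+B$, where
\[
S=Ph(D),\qquad P=(\partial_2\bar\theta\,D_1-\partial_1\bar\theta\,D_2)\sgn(D_3),\qquad B=\nabla_{x'}\bar\theta\cdot e(D).
\]
The vector field $(\partial_2\bar\theta,-\partial_1\bar\theta)$ is divergence-free and independent of $x_3$. Hence $P$ is a real symmetric operator on $L^2$, and $S$ is symmetric for $\langle\cdot,\cdot\rangle_h$.

Let $j=(j_1,j_2,0)$ range over a bounded set, and let $k_3\neq0$. Then $|k+j|$ is comparable to $|k|$. Also $\Delta(k)\le C\Delta(k+j)$, because $k_2^4\le C(k_2+j_2)^4+C$ and $\Delta\ge\omega^2$. Thus $h(k+j)\le Ch(k)$ for all $k$. Young's inequality now gives $\|Bw\|_h\le C\|w\|_h$.

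The function $\partial_2\bar\theta$ is positive somewhere. We can therefore choose a real $\chi(x')$, with $\widehat\chi\in C_c^\infty$, such that $\int\partial_2\bar\theta\,\chi^2>0$. Fix $\gamma\in(1/s,1)$ and put
\[
\phi_N=e^{-N^\gamma}\chi(x')\cos(Nx_1+x_3).
\]
Then $\phi_N\to0$ in $G^s_\tau$. On the Fourier support of $\phi_N$, $h\to1/\omega$ uniformly. Hence $\|\phi_N\|_h\ge ce^{-N^\gamma}$ and
\[
\lambda_N=\frac{\langle Ph(D)\phi_N,h(D)\phi_N\rangle}{\|\phi_N\|_h^2}=\frac N\omega\left(\frac{\int\partial_2\bar\theta\,\chi^2}{\int\chi^2}+o(1)\right).
\]
By Proposition~\ref{key}, no $F_K(H^q)$ contains a ball of $G^s_\tau$ centered at $0$. Proposition~\ref{translate} completes the proof.
\end{proof}

On $\T^3$ the MG symbol does not satisfy \eqref{smooth}. We can nevertheless exclude solutions of the kind \eqref{class}. The next proof is a freezing argument in the tradition of the Lax--Mizohata theorem \cite{Mi}.

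\begin{thm}\label{MGgeneric}
Let $s>1$ and $\tau\ge0$. For a generic datum in $G^s_\tau(\T^3)$, there are no $T,C>0$ for which the MG equation has a solution with
\[
\sup_{0\le t\le T}\|\theta(t)\|_{G^s_{(\tau-Ct)_+}}<\infty .
\]
In particular, for $r>\frac72$, a generic datum in $H^r(\T^3)$ has no local solution in $H^r$.
\end{thm}

\begin{proof}
Let $F$ be the set of data with a solution on $[0,1/K]$ such that $\|\theta(t)\|_{G^s_{(\tau-Kt)_+}}\le K$. It is closed by Lemma~\ref{closed}. Suppose that it has interior points. Choose among them a trigonometric polynomial $\theta_*$, and put $U=\bM_1\theta_*$. By periodicity, $\partial_3U$ vanishes at some point $x_*=(0,0,x_{*3})$. Adding a small multiple of $\sin x_2$ to $\theta_*$ does not change $U$, so we may assume that $\partial_2\theta_*(x_*)\ne0$. Fix $\eta>0$ such that $F$ contains the closed ball with center $\theta_*$ and radius $\eta$.

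\noindent{\bf The limit operator.} Let $\ell\in\mathbb N$ and $\nu=\ell^2$. For $n\ne0$ put
\[
g_2(n)=\frac{-\omega n}{\omega^2n^2+b^2\nu^2},\qquad g_3(n)=\frac{b\nu}{\omega^2n^2+b^2\nu^2},
\]
and set $g_i(0)=0$. By \eqref{MG}, for fixed $j_1,j_2,n$,
\[
N^{-2}\widehat\bM(N^2+j_1,\ell N+j_2,n)\to(0,g_2(n),g_3(n))\qquad(N\to\infty).
\]
For a complex trigonometric polynomial $\chi$, let $E_N=e^{i(N^2x_1+\ell Nx_2)}$ and $\psi_N=E_N\chi$. It follows that
\begin{equation}\label{limit}
\big\|\bM\theta_*\cdot\nabla\psi_N-\bM\cdot(\psi_N\nabla\theta_*)-N^2E_N\mathcal K\chi\big\|=o(N^2),
\end{equation}
where $\mathcal K$ is the bounded operator
\[
\mathcal K\chi=iU\chi-\sum_{i=2,3}g_i(D_3)(\chi\,\partial_i\theta_*).
\]

\noindent{\bf An approximate eigenfunction.} Choose an integer $\zeta\ne0$ such that
\[
\gamma_0:=\frac{\omega\zeta\,\partial_2\theta_*(x_*)-b\,\partial_3\theta_*(x_*)}{\omega^2\zeta^2+b^2}>0,
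\]
and put $z=iU(x_*)+\gamma_0/\nu$. Let $\chi=e^{i\zeta\nu x_3}\chi_0$. Here $\chi_0$ is a bump function supported where $|x'|\le\nu^{-3/2}$ and $|x_3-x_{*3}|\le\nu^{-3/4}$, with $\|\chi_0\|=1$ and $\|\partial_3\chi_0\|\le C\nu^{3/4}$. On this support,
\[
U-U(x_*)=O(\nu^{-3/2}),\qquad\nabla\theta_*-\nabla\theta_*(x_*)=O(\nu^{-3/4}).
\]
Moreover, $|g_i(n)|\le C\nu^{-1}$ and $|g_i(n)-g_i(\zeta\nu)|\le C\nu^{-2}|n-\zeta\nu|$ for all $n\in\Z$. Therefore $\|\mathcal K\chi-z\chi\|\le C\nu^{-5/4}$. Fix $\ell$ large and approximate $\chi$ in $L^2$. We obtain a trigonometric polynomial, still denoted by $\chi$, with
\begin{equation}\label{quasi}
\|\chi\|=1,\qquad\|\mathcal K\chi-z\chi\|\le\frac{\eta}{4K}\re z .
\end{equation}

\noindent{\bf Growth.} Choose $t_*$ with $\eta e^{t_*\re z}>4K$. Put $t_N=t_*N^{-2}$ and $\tau_N=(\tau-Kt_N)_+$. The datum $\theta_*+\eta A_\tau(D)^{-1}\re\psi_N$ lies in $F$. Let $\theta$ be a corresponding solution and $v=A_{\tau_N}(D)\theta$, so that $\|v\|\le K$ on $[0,t_N]$. For $y(t)=\langle v(t),\psi_N\rangle$, Lemma~\ref{comm} with $\sigma=1/s$ gives
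\[
\dot y=\big\langle v,\ \bM\theta\cdot\nabla\psi_N-\bM\cdot(\psi_N\nabla\theta)\big\rangle+O(N^{2/s}).
\]
The solution is bounded in $H^r$ and Lipschitz in time in $L^2$, and its datum tends to $\theta_*$ in $L^2$. By interpolation, $\theta\to\theta_*$ in $W^{2,\infty}$ and $\bM\theta\to\bM\theta_*$ in $L^\infty$, uniformly on $[0,t_N]$. Since $\bM$ maps $H^1$ to $L^2$, replacing $\theta$ by $\theta_*$ in the last display costs $o(N^2)$. Using $s>1$, \eqref{limit} and \eqref{quasi}, we find
\[
|\dot y-N^2\bar z\,y|\le N^2\big(\tfrac\eta4\re z+o(1)\big).
\]
Finally, $y(0)\to\eta/2$, because $(\tau-\tau_N)N^{2/s}\to0$. Integrating, we get
\[
K\ge|y(t_N)|\ge e^{t_*\re z}\big(\tfrac\eta4-o(1)\big),
\]
which contradicts the choice of $t_*$. Thus $F$ is nowhere dense, and we take the union over $K\in\mathbb N$.
\end{proof}

\subsection{The SIPM equation}

For $s\ge1$ and $s\alpha\le1$, Theorem~\ref{well} gives local well-posedness in $G^s$ on $\T^2$ and on $\T\times\R$. The next result covers all other pairs $(s,\alpha)$ with $s\geq1$.

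\begin{thm}\label{SIPM}
Let $\alpha>0$, $s\ge1$, $s\alpha>1$ and $\tau>0$.
\begin{itemize}
\item[(i)] On $\T^2$, the conclusions of Theorem~\ref{inflation} hold with $r_0=\alpha$.
\item[(ii)] A generic datum in $G^s_\tau(\T^2)$ has no local solution in $G^s$. If $\alpha\le2$, it has none in $G^{s'}$ for $s\le s'<2s-1/\alpha$.
\item[(iii)] For $q>2+2\alpha$, a generic datum in $G^s_\tau(\T\times\R)$ has no local solution in $H^q$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (A1)--(A3) hold with $p=e_2$ and $\beta=\alpha$, along the frequencies $(j,1)$. This gives (i). The symbol \eqref{IPM} is real and satisfies \eqref{smooth} with $\rho=\alpha$. Corollary~\ref{iff} and Theorem~\ref{generic} give (ii).

For (iii), let $\bar\theta=\bar\theta(x_2)\not\equiv0$ have Fourier transform in $C_c^\infty(\R)$ and arbitrarily small norm. Then $\bT\bar\theta=0$. As in \eqref{split}, the hypotheses of Proposition~\ref{key} on $L$ hold with
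\[
h=m_2+\jb\cdot^{-\alpha},\qquad S=-\bar\theta'h(D),\qquad B=\bar\theta'\Lambda^{-\alpha}.
\]
Choose a real $\chi(x_2)$ with $\widehat\chi\in C^\infty_c$ and $\int\bar\theta'\chi^2<0$. Put $\phi_N=e^{-N^\gamma}\chi(x_2)\cos(Nx_1)$, where $1/s<\gamma<\alpha$. Then $\phi_N\to0$ in $G^s_\tau$, and $h=N^\alpha(1+o(1))$ on the Fourier support of $\phi_N$. Hence $\lambda_N\ge cN^\alpha$ and $\|\phi_N\|_h\ge ce^{-N^\gamma}$. We conclude by Propositions~\ref{key} and~\ref{translate}.
\end{proof}

\begin{rem}\label{open}
We close with the scope of these results.
\begin{itemize}
\item For the MG equation on $\R^2\times\T$ and the SIPM equation on $\T\times\R$, the dichotomy is complete for $s\ge1$. Up to and including the critical index, every datum has a unique local solution in $G^s$. Above it, a generic datum has no solution in $H^q$ for large $q$.
\item On the torus, we do not know whether a single datum in $G^s$ can fail to have a solution in $H^q$. Theorem~\ref{inflation} excludes uniform bounds on such solutions, and Theorems~\ref{generic} and~\ref{MGgeneric} exclude solutions in smaller classes. For the MG equation on $\T^3$, we have not excluded solutions whose Gevrey radius drops instantaneously.
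\item We do not claim that the lower bounds on $q$ are optimal.
\end{itemize}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{CCCGW} D. Chae, P. Constantin, D. C\'ordoba, F. Gancedo and J. Wu, \emph{Generalized surface quasi-geostrophic equations with singular velocities}, Comm. Pure Appl. Math. 65 (2012), 1037--1066.

\bibitem{CJO} D. Chae, I.-J. Jeong and S.-J. Oh, \emph{Illposedness via degenerate dispersion for generalized surface quasi-geostrophic equations with singular velocities}, arXiv:2308.02120.

\bibitem{FGSV} S. Friedlander, F. Gancedo, W. Sun and V. Vicol, \emph{On a singular incompressible porous media equation}, J. Math. Phys. 53 (2012), 115602.

\bibitem{FSW} S. Friedlander, A. Suen and F. Wang, \emph{Ill/well-posedness of non-diffusive active scalar equations with physical applications}, arXiv:2212.01835.

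\bibitem{FV} S. Friedlander and V. Vicol, \emph{On the ill/well-posedness and nonlinear instability of the magneto-geostrophic equations}, Nonlinearity 24 (2011), 3019--3042.

\bibitem{JO} I.-J. Jeong and S.-J. Oh, \emph{On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions}, Ann. PDE 8 (2022).

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang, \emph{On the ill-posedness of active scalar equations with odd singular kernels}, in New Trends in Differential Equations, Control Theory and Optimization, World Scientific, 2016.

\bibitem{Le} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. 66 (1957), 155--158.

\bibitem{Me} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, arXiv:math/0611441.

\bibitem{Mi} S. Mizohata, \emph{Some remarks on the Cauchy problem}, J. Math. Kyoto Univ. 1 (1961), 109--127.

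\bibitem{ML} H. K. Moffatt and D. E. Loper, \emph{The magnetostrophic rise of a buoyant parcel in the Earth's core}, Geophys. J. Int. 117 (1994), 394--402.

\bibitem{Mo} B. Morisse, \emph{On hyperbolicity and Gevrey well-posedness. Part one: the elliptic case}, arXiv:1611.07225.

\bibitem{RT} M. Ruzhansky and V. Turunen, \emph{Pseudo-Differential Operators and Symmetries}, Birkh\"auser, 2010.

\end{thebibliography}

\end{document}
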